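\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The stability group of Kowalski's hypersurface]
{A short computation of the stability group\\ of Kowalski's hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H12, 32V40}

\begin{abstract}
Kowalski found all formal automorphisms of an infinite type hypersurface in $\C^2$ whose stability group is determined by 3-jets but not by 2-jets. We give a short, self-contained proof of his theorem, in which a single three-term identity replaces the recursive solution of the mapping equation.
\end{abstract}

\maketitle

\section{Statement of Result}

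Let $M\subset\C^2$ be a real-analytic hypersurface through $0$, with local defining function $\rho$. A \emph{formal automorphism} of $(M,0)$ is a pair $H=(H_1,H_2)$ of formal power series in $(z,w)$, with $H(0)=0$ and nonzero Jacobian at $0$, such that $\rho(H,\bar H)$ is divisible by $\rho$ in $\C[[z,w,\bar z,\bar w]]$. These maps make up the \emph{formal stability group} $\widehat{\Aut}(M,0)$, and the convergent ones make up the \emph{stability group} $\Aut(M,0)$. Either group is \emph{determined by $\ell$-jets} if distinct elements have distinct Taylor polynomials of degree $\ell$.

Two-jets determine $\Aut(M,0)$ when $M$ is the sphere (Poincar\'e \cite{Poi07}), when $M$ is Levi-nondegenerate (Chern and Moser \cite{CM74}), and more generally when $M$ is of \emph{finite type}, that is, contains no complex curve through $0$ (Ebenfelt, Lamel, and Zaitsev \cite{ELZ03}). Kowalski \cite{Kow02} showed that this can fail for a hypersurface of infinite type which is not Levi-flat. Later examples \cite{Zai02,Kow05} require jets of arbitrarily high order.

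Kowalski's example now falls under several general theories. Juhlin and Lamel \cite{JL13} proved the convergence of formal equivalences between 1-infinite type hypersurfaces in $\C^2$, and Kol\'a\v{r} and Lamel \cite{KL15} studied the normal forms and symmetries of ruled hypersurfaces. Kossovskiy and Shafikov \cite{KS16} showed that the algebra of infinitesimal automorphisms of a nonflat hypersurface in $\C^2$ has dimension at most five at a point of infinite type; see also \cite{IK16}.

In this note we reprove Kowalski's theorem by an elementary argument which uses none of these results.

\begin{thm}[Kowalski \cite{Kow02}]\label{main}
Let
\[
 M:=\Big\{(z,w)\in\C^2 \Bigm| |z|<1,\ \ \Im w=(\Re w)\,\frac{1-\sqrt{1-|z|^4}}{|z|^2}\Big\}.
\]
Then all formal automorphisms of $(M,0)$ converge, and $\widehat{\Aut}(M,0)=\Aut(M,0)$ consists exactly of the maps
\[
 H^{\varepsilon,r}_{\alpha,s}(z,w):=
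 \frac{\big(\varepsilon(z+\alpha w),\ rw\big)}
 {\big(1-2i\bar\alpha zw-(s+i|\alpha|^2)w^2\big)^{1/2}},
\]
where $\varepsilon,\alpha\in\C$, $|\varepsilon|=1$, $r,s\in\R$, $r\neq0$, and the square root is the principal one.
\end{thm}

Three remarks precede the proof, which occupies Section 2.

\medskip
\noindent\textbf{Remark 1.}
The linear part of $H^{\varepsilon,r}_{\alpha,s}$ determines $\varepsilon$, $r$, and $\alpha$. The parameter $s$ is absent from the 2-jet, but the coefficient of $w^3$ in the second component is $r(s+i|\alpha|^2)/2$. Hence 3-jets determine the group and 2-jets do not.

\medskip
\noindent\textbf{Remark 2.}
The proof in \cite{Kow02} solves for $H$ one power of $w$ at a time. Orders $1$ and $2$ are computed separately. Each higher order leads to a $4\times4$ linear system, formed from mixed derivatives of the mapping equation, whose determinant must be evaluated. The verification that the listed maps preserve $M$ is left to the reader.

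We work instead with $F=H_1H_2$ and $G=H_2^2$, which satisfy the quadratic equation of the sphere. The verification then becomes a one-line identity. For the converse, we examine the first order $n\ge1$ at which two solutions differ. Whatever $n$ is, this leads to the identity (\ref{key}), in which one only has to compare the exponent $n$ with $1$ and $2$. These two exponents account for the parameters $\alpha$ and $s$.

\medskip
\noindent\textbf{Remark 3.}
The choice of $F$ and $G$ reflects the fact that $(z,w)\mapsto(Z,W)=(zw,w^2)$ sends $M$ into the sphere $\Im W=|Z|^2$. Producing such hypersurfaces and their automorphisms by blowing up the sphere is a known idea; see \cite{Zai02,KL15,Kru20}. It does not by itself show that there are no other formal automorphisms, since $F$ and $G$ are not known beforehand to be power series in $Z$ and $W$. The use of lowest-order terms goes back to \cite{Poi07,CM74}, and the mapping equation (\ref{map}) and its analysis at order zero follow \cite{Kow02}. Our contribution is the proof of Lemma \ref{unique}.

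\section{Proof of Theorem \ref{main}}

Put $S(t):=it+\sqrt{1-t^2}$, so that $S(0)=1$ and
\begin{equation}\label{S}
 S(t)-1/S(t)=2it.
\end{equation}
If $t=\sin x$ with $|x|<\pi/2$, then $S(t)=e^{ix}$ and $\varphi(t):=(1-\sqrt{1-t^2})/t=\tan(x/2)$. Hence $S=(1+i\varphi)/(1-i\varphi)$, and
\[
 2i\big(\Im w-\varphi(|z|^2)\Re w\big)
 =\big(1-i\varphi(|z|^2)\big)\big(w-\bar w\,S(|z|^2)\big).
\]
Replace $\bar z,\bar w$ by independent variables $\chi,\tau$, and let a bar over a series conjugate its coefficients. The first factor on the right is a unit, so an invertible formal map $H$ fixing $0$ lies in $\widehat{\Aut}(M,0)$ if and only if
\begin{equation}\label{map}
 H_2=\bar{H_2}\;S\big(H_1\bar{H_1}\big)\qquad\text{in }\C[[z,\chi,\tau]].
\end{equation}
In identities of this kind, unbarred series are evaluated at $(z,w)$ with $w=\tau S(z\chi)$, and barred series at $(\chi,\tau)$.

Set $F:=H_1H_2$ and $G:=H_2^2$. By (\ref{S}),
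\[
 G-\bar G-2iF\bar F=
 \Big(H_2-\bar{H_2}\,S\big(H_1\bar{H_1}\big)\Big)
 \Big(H_2+\bar{H_2}\big/S\big(H_1\bar{H_1}\big)\Big).
\]
Thus (\ref{map}) implies
\begin{equation}\label{sphere}
 G-\bar G=2iF\bar F,
\end{equation}
and the converse holds whenever the second factor is not the zero series.

We first check that $H=H^{\varepsilon,r}_{\alpha,s}$ belongs to $\Aut(M,0)$. It is holomorphic near $0$ and has Jacobian $\varepsilon r\ne0$ there. The second factor above contains the term $2r\tau$, so it suffices to verify (\ref{sphere}). With $Z=zw$, $W=w^2$, and $D=1-2i\bar\alpha Z-(s+i|\alpha|^2)W$, we have
\begin{equation}\label{model}
 F=\varepsilon r\,(Z+\alpha W)/D,\qquad G=r^2\,W/D.
\end{equation}
Since $\Im(W\bar D)=\Im W+2\Re(\alpha W\bar Z)+|\alpha W|^2$, it follows that
\[
 \Im G-|F|^2=r^2|D|^{-2}\big(\Im W-|Z|^2\big).
\]
On complexifying and putting $w=\tau S(z\chi)$, the right side vanishes, because $w^2-\tau^2=2izw\chi\tau$ by (\ref{S}). This proves (\ref{sphere}).

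That there are no other formal automorphisms will follow from the next lemma. We write $O(w^k)$ for a series divisible by $w^k$.

\begin{lem}\label{unique}
Given $\alpha\in\C$ and $s\in\R$, equation \textup{(\ref{sphere})} has at most one solution $F,G\in\C[[z,w]]$ of the form
\begin{equation}\label{normal}
 F=zw+O(w^2),\qquad G=w^2+O(w^3)
\end{equation}
in which the coefficient of $w^2$ in $F(0,w)$ is $\alpha$ and the coefficient of $w^4$ in $G(0,w)$ has real part $s$.
\end{lem}

Granting the lemma, let $H\in\widehat{\Aut}(M,0)$. Putting $\chi=\tau=0$ in (\ref{map}) gives $H_2(z,0)=0$. So
\[
 H_1=f(z)+O(w),\qquad H_2=g(z)\,w+O(w^2),
\]
where $f(0)=0$, and $g(0)\ne0$ by invertibility. The coefficient of $\tau$ in (\ref{map}) is
\[
 g(z)\,S(z\chi)=\bar g(\chi)\,S\big(f(z)\bar f(\chi)\big).
\]
At $\chi=0$ this reads $g(z)=\bar g(0)$, so $g$ is a real constant $r\neq0$. Cancelling $r$ and using (\ref{S}), we get $f(z)\bar f(\chi)=z\chi$, whence $f(z)=\varepsilon z$ with $|\varepsilon|=1$.

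The map $K:=(H_1/\varepsilon,H_2/r)$ also satisfies (\ref{map}), so $(K_1K_2,K_2^2)$ is a solution of (\ref{sphere}) of the form (\ref{normal}). Read off $\alpha$ and $s$ from it as in the lemma. By (\ref{model}), the solution coming from $H^{1,1}_{\alpha,s}$ is also of the form (\ref{normal}), and it has
\[
 F(0,w)=\alpha w^2+O(w^4),\qquad G(0,w)=w^2+(s+i|\alpha|^2)w^4+O(w^6).
\]
By the lemma, the two solutions coincide. The second components of $K$ and $H^{1,1}_{\alpha,s}$ therefore have the same square, and both are $w+O(w^2)$, so they are equal. Dividing $F$ by this common component shows that the first components are equal too. Hence $H=H^{\varepsilon,r}_{\alpha,s}$, and in particular $H$ converges. It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{unique}]
Suppose that $(F,G)$ and $(F_*,G_*)$ are distinct solutions with the same $\alpha$ and $s$. By (\ref{normal}), there are an integer $n\ge1$ and series $a,b\in\C[[z]]$, not both zero, such that
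\[
 F-F_*=a(z)\,w^{n+1}+O(w^{n+2}),\qquad
 G-G_*=b(z)\,w^{n+2}+O(w^{n+3}).
\]
Write $a(z)=a_0+z\,c(z)$. Since the solutions share $\alpha$ and $s$,
\begin{equation}\label{init}
 a_0=0\ \text{ if } n=1,\qquad \Re b(0)=0\ \text{ if } n=2.
\end{equation}

From now on $S$ stands for $S(z\chi)$. Subtract the two copies of (\ref{sphere}), using
$F\bar F-F_*\bar{F_*}=(F-F_*)\bar F+F_*(\bar F-\bar{F_*})$.
As $w=\tau S$, the coefficient of $\tau^{n+2}$ is
\[
 S^{n+2}\,b(z)-\bar b(\chi)=2i\chi S^{n+1}a(z)+2izS\,\bar a(\chi).
\]
By (\ref{S}) we have $2iz\chi S=S^2-1$, so this is the same as
\[
 S^{n+2}\,b(z)-\bar b(\chi)
 =(S^2-1)\big(S^nc(z)+\bar c(\chi)\big)+2ia_0\,\chi S^{n+1}+2i\bar{a_0}\,zS.
\]
Delete from both sides all monomials $z^j\chi^k$ with $k>j$. This operation commutes with multiplication by $S$, which is a series in $z\chi$. It fixes every series in $z$, and replaces every series in $\chi$ by its constant term. We obtain
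\[
 S^{n+2}\,b(z)-\bar b(0)=(S^2-1)\big(S^nc(z)+\bar c(0)\big)+2i\bar{a_0}\,zS.
\]

Both sides are now polynomials in $S$ with coefficients in $\C[[z]]$. The powers of $S$ are linearly independent over $\C[[z]]$, because $(S-1)^k=(iz)^k\chi^k+O(\chi^{k+1})$. We may therefore compare coefficients. Since $n+2\ge3$, the coefficient of $S^{n+2}$ gives $c=b$, and the identity reduces to
\begin{equation}\label{key}
 b(z)\,S^n=\bar b(0)\,S^2+2i\bar{a_0}\,z\,S.
\end{equation}

The coefficient of $S$ shows that $a_0=0$ if $n\ne1$. The coefficient of $S^2$ shows that $b(0)=0$ if $n\ne2$, and that $b(0)$ is real if $n=2$. Together with (\ref{init}), this gives $a_0=b(0)=0$ for every $n$. The right side of (\ref{key}) thus vanishes, so $b=0$ and $a=a_0+zb=0$, a contradiction.
\end{proof}

\end{document}
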